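\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\p{\partial}
\def\tr{\operatorname{tr}}
\def\Res{\operatorname{Res}}
\def\Vol{\operatorname{Vol}}

\title{Wess-Zumino completion of the one point anomaly\\ for defects of any even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herzog and Shamir conjectured that, on every even dimensional conformal defect, the one point anomaly of a bulk marginal operator has a Wess-Zumino completion containing the Euler density. Completions were known for two and four dimensional defects, the second from a computer search. We prove the conjecture in every even dimension and every codimension. The completion is built from a Weyl invariant map of a neighborhood of the defect onto the Poincar\'e metric of the defect. It contains no derivatives of the Weyl parameter and reduces exactly to the Euler density at constant coupling. We also show that in every consistent anomaly the one point coefficient fixes both the gradient of the Euler coefficient and the anomaly in the two point function with the displacement operator.
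\end{abstract}

\section{Introduction}

The aim of this paper is to prove a conjecture made in ref.~\cite{HS2} about the trace anomaly of boundary and defect conformal field theories. A defect of even dimension $p$ contributes a term $aE_p$ to the trace of the stress tensor, where $E_p$ is the Euler density of the induced metric. For $p=2$ and $p=4$ the coefficient $a$ orders renormalization group flows on the defect \cite{JO,Wang}, much as its bulk counterpart orders bulk flows. The two behave differently on a conformal manifold. The bulk coefficient is constant there: if it depended on a marginal coupling, and that coupling varied with position, no local term could restore the Wess-Zumino condition \cite{Osborn}. The defect coefficient can depend on bulk marginal couplings.

Refs.~\cite{HS1,Bianchi} traced this dependence to the one point functions of the marginal operators. The partition function of a spherical defect shows that $\p a/\p\lambda^I$ is proportional to the one point coefficient $f_I$. The obstruction of ref.~\cite{Osborn} should then be cancelled by terms with derivatives of the couplings normal to the defect. These terms were found for $p=2$ in ref.~\cite{HS1}. For $p=4$, Herzog and Shamir \cite{HS2} found them by computer algebra, as a combination of several dozen invariants, some with derivatives of the Weyl parameter. They conjectured that a solution exists for every even $p$, and asked for a geometric construction and for its relation to $Q$-curvature. Later work classified the $p=4$ anomaly at constant coupling \cite{Chalabi} and derived perturbative gradient formulas for defects of any dimension \cite{Reehorst}. We know of no solution to the problem for $p\geq6$.

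Here we construct the solution for all even $p$ and all codimensions $q$. The idea is to reduce to an intrinsic problem. The conformal class of the defect determines a $(p+1)$ dimensional Poincar\'e metric. A Weyl invariant variational problem maps a neighborhood of the defect onto this space, with spheres $S^{q-1}$ as fibers. We average the coupling over the fibers and multiply by the Lagrangian of Chern-Simons gravity. The logarithmic divergence of the product is the anomaly.

Several ingredients are known. Invariant functionals of a hypersurface were extracted from the divergences of the singular Yamabe volume in refs.~\cite{GrahamSY,GW,JuhlOrsted}. Ref.~\cite{KM} extended the volume anomaly to higher codimension, apart from certain obstructed values of $q$, and refs.~\cite{CGK,CKLTY} construct submanifold invariants from minimal surfaces. The $Q$-curvatures and energies in these works mix the Euler density with extrinsic terms, which must be kept separate for our purpose. Formal harmonic maps involving Poincar\'e metrics appear in refs.~\cite{Berard,Matsumoto}. Our use of bulk diffeomorphisms follows the theory of holographic anomalies \cite{HeSk,ISTY}, and the fact that Chern-Simons gravity has a pure Euler anomaly is due to refs.~\cite{BST,BOT}. The new step is the map and its fiber average, which exist in every codimension and carry these intrinsic results over to functions of the bulk.

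In section~\ref{sec:setup} we review the one point anomaly and state our results. Section~\ref{sec:construction} contains the construction. In section~\ref{sec:constraints} we derive the constraints obeyed by an arbitrary consistent anomaly. Section~\ref{sec:checks} compares with the known low dimensional solutions and with the displacement two point function. We end with a discussion, and appendix~\ref{app} derives an identity for the Chern-Simons action.

\section{The one point anomaly}
\label{sec:setup}

\subsection{Setting}

Let $\Sigma$ be a defect of dimension $p=2n$ in a space of dimension $d=p+q$ with metric $g$. The induced metric is $h$, and bars denote its curvatures and its Laplacian. Indices $a,b$ are tangent and $i,j$ are normal. The extrinsic curvature is $K^i_{ab}=\nabla_a n^i_b$, with trace $K^i$. We normalize
\begin{equation}
E_p=2^{-n}\,\delta^{a_1\ldots a_p}_{b_1\ldots b_p}\,\bar R^{b_1b_2}{}_{a_1a_2}\cdots\bar R^{b_{p-1}b_p}{}_{a_{p-1}a_p},
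\end{equation}
so that $E_2=\bar R$ and $E_p=p!$ on the unit sphere. We write $\Omega_q=\Vol(S^{q-1})$. A boundary is included as the case $q=1$ with $S^0$ replaced by the inward normal and $\Omega_1=1$. Either $\Sigma$ is closed or the variations have compact support, and $\int_\Sigma$ includes the measure of $h$.

An expression is \emph{local of dimension $m$} if it is a covariant polynomial in the curvatures, the extrinsic curvature, the sources and their derivatives, with $m$ derivatives in total. Its coefficients may be functions of the marginal couplings $\lambda^I$. As in ref.~\cite{HS2}, we study the part $\cA[\sigma]$ of the variation of $W=-\log Z$ under $\delta_\sigma g=2\sigma g$ that is supported on $\Sigma$. It is the integral of a local expression of dimension $p$, linear in $\sigma$. We call it \emph{consistent} if
\begin{equation}\label{WZ}
\delta_{\sigma_1}\cA[\sigma_2]=\delta_{\sigma_2}\cA[\sigma_1]
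\end{equation}
for arbitrary bulk functions $\sigma_1$, $\sigma_2$ and $\lambda^I$. The Weyl variation of a local counterterm is always consistent.

For a planar defect $z^i=0$ in flat space, a marginal operator has $\langle\cO_I\rangle=f_I/|z|^d$. Cut off $\delta W=\int\delta\lambda^I\langle\cO_I\rangle$ at $|z|=1/\Lambda$. The mean of a function $\phi$ over the sphere $|z|=r$ contains $r^{2m}$ with coefficient
\begin{equation}\label{mean}
\frac{\Box_q^m\phi}{4^m\,m!\,(q/2)_m}\bigg|_{z=0},
\end{equation}
where $\Box_q=\p_i\p^i$ and $(\cdot)_m$ is the rising factorial. The term $m=n$ produces a logarithm. Since $W$ depends on the cutoff through $\Lambda^2g$, we have $\cA[1]=\Lambda\p_\Lambda W$, and to first order in $\delta\lambda$
\begin{equation}\label{onept}
\cA[1]=c_{p,q}\,f_I\int d^px\,\Box_q^n\,\delta\lambda^I,
\qquad
c_{p,q}=\frac{\Omega_q}{4^n\,n!\,(q/2)_n}.
\end{equation}
This is the one point anomaly. Translations, rotations and dimension allow no other linear term, so \eqref{onept} defines $f_I$ for any $\cA$. (Ref.~\cite{HS2} identifies a constant $\sigma$ with $-\delta\log\Lambda$, which reverses the overall sign of $\cA$.)

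We define the Euler coefficient $a(\lambda)$ by $\cA[1]=a\int_\Sigma E_p$ for the equatorial $S^p\subset S^d$ at constant coupling. This is the usual coefficient, since Weyl covariant densities vanish in this geometry and variations of counterterms vanish at constant $\sigma$.

\subsection{Results}

The following statements hold for every even $p\geq2$ and every $q\geq1$.

\medskip\noindent
\textbf{(i) Existence.} \emph{There is a local linear operator $\cE_p$ of dimension $p$, taking bulk functions to functions on $\Sigma$, such that}
\begin{equation}\label{main}
\cA_\phi[\sigma]=\int_\Sigma\sigma\,\cE_p[\phi]
\end{equation}
\emph{satisfies \eqref{WZ} for every bulk function $\phi$ of Weyl weight zero. On any background $\cE_p[1]=E_p$. For a planar defect in flat space, up to a tangential total derivative,}
\begin{equation}\label{flat}
\cE_p[\phi]=\kappa_{p,q}\,\Box_q^n\phi,
\qquad
\kappa_{p,q}=\frac{(-1)^n\,n!}{(q/2)_n}.
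\end{equation}

\noindent
\textbf{(ii) The Euler coefficient.} \emph{Every consistent anomaly obeys}
\begin{equation}\label{relation}
\p_Ia=\frac{(-1)^n\,\Omega_q}{4^n\,(n!)^2}\,f_I .
\end{equation}
\emph{Conversely, suppose $a(\lambda)$ and $f_I(\lambda)$ obey \eqref{relation}. Let $I_A$ be Weyl covariant curvature densities of dimension $p$, and let $b_A(\lambda)$ be arbitrary. Then}
\begin{equation}\label{general}
\cA[\sigma]=\int_\Sigma\sigma\Big(\cE_p[a(\lambda)]+\sum_Ab_A(\lambda)I_A\Big)
\end{equation}
\emph{is consistent, has the one point anomaly \eqref{onept}, and equals $\int_\Sigma\sigma(aE_p+\sum_A b_AI_A)$ at constant coupling.}

\medskip\noindent
\textbf{(iii) The displacement operator.} \emph{Move the planar defect to $z^i=Z^i(x)$. In every consistent anomaly, the term of $\cA[1]$ bilinear in $Z$ and $\delta\lambda$ is}
\begin{equation}\label{disp}
c_{p,q}\,f_I\int d^px\;Z^i\sum_{m=0}^n\binom{d/2}{m}\,\bar\Box^m\,\Box_q^{n-m}\,\p_i\,\delta\lambda^I .
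\end{equation}

Statements (i) and (ii) prove the conjecture. The proportionality \eqref{relation} is the one found from the sphere partition function in refs.~\cite{HS1,Bianchi}. What we add is that it is necessary and sufficient for a local completion to exist.

\section{Anomaly for even dimensional defects}
\label{sec:construction}

\subsection{The Poincar\'e metric of the defect}

We use the following results of Fefferman and Graham \cite{FG,GrahamVol}. On $X=\Sigma\times(0,t_*)$, with coordinates $(y,t)$, there is a metric
\begin{equation}\label{FG}
G=\frac{dt^2+h_t}{t^2},\qquad h_t=h+t^2h_2+\dots+t^ph_p+\dots,
\end{equation}
even in $t$, such that $\mathrm{Ric}(G)+pG$ is of order $t^p$ in an orthonormal frame, with tangential and traceless leading coefficient. This condition fixes $h_2,\ldots,h_{p-2}$ and $\tr h_p$ as local expressions in $h$. If $\hat h=e^{2\sigma}h$, the \emph{same} metric $G$ takes the form \eqref{FG} for $\hat h$ in new coordinates
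\begin{equation}\label{hatted}
\hat t=e^{\sigma(y)}\,t\,(1+O(t^2)),\qquad \hat y=y+O(t^2).
\end{equation}
To first order in $\sigma$, the conditions $|d\log\hat t|_G=1$ and $G^{-1}(d\hat t,d\hat y^a)=0$ give \cite{ISTY}
\begin{equation}\label{PBH}
\delta_\sigma t=\sigma(y)\,t,
\qquad
\delta_\sigma y^a=-H^{ab}\p_b\sigma,
\qquad
H^{ab}=\int_0^t ds\,s\,h_s^{ab}.
\end{equation}

The undetermined terms of $h_t$ never affect us. All our results are scalars of dimension at most $p$. The traceless part of $h_p$ already has dimension $p$, so it could enter only through its trace, and later coefficients have too high a dimension. We may therefore compute with any choice of $G$, and keep it fixed during a Weyl transformation.

Write $[w]_p$ for the coefficient of $t^p$ in a function $w$ that is smooth up to $t=0$. For a density on $X$ we define
\begin{equation}
\Res\big(w\,t^{-p-1}dt\,dv_h\big)=\int_\Sigma[w]_p .
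\end{equation}
This is the coefficient of $\log(1/t_0)$ in the integral over $t>t_0$. Replacing the cutoff by $\hat t>t_0$ changes the integral by a Laurent series in $t_0$ with no logarithm. Hence $\Res$ is the same in all the coordinate systems \eqref{hatted}.

\subsection{A Weyl invariant map}
\label{sec:map}

Near $\Sigma$ use Fermi polar coordinates $(x,r,\theta)$. Here $r$ is the distance to $\Sigma$, $x$ is the nearest point, and $\theta$ is a unit normal at $x$. Smoothness at $r=0$ will mean smoothness in these variables. We have
\begin{equation}\label{model}
\frac{g}{r^2}=\frac{dr^2+h}{r^2}+|D\theta|^2+O(r),
\end{equation}
where $D$ is the normal connection and the error is measured in an orthonormal frame. The leading geometry is $H^{p+1}\times S^{q-1}$. For a planar defect in flat space it is exact, and $(x,r,\theta)\mapsto(x,r)$ projects onto $X=H^{p+1}$.

To extend this projection, consider maps $\pi:(x,r,\theta)\mapsto(y,t)$ of the form
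\begin{equation}\label{ansatz}
t=r\,e^{\alpha},\qquad y=\exp_x(r\beta),\qquad
\alpha\sim\sum_{j\geq1}r^j\alpha_j(x,\theta),\qquad
\beta^a\sim\sum_{j\geq1}r^j\beta^a_j(x,\theta).
\end{equation}
These are the smooth maps with $t=r(1+O(r))$ and $y=x+O(r^2)$. A Weyl transformation preserves the normal directions, so $\hat r=e^{\sigma(x)}r(1+O(r))$ and $\hat x=x+O(r^2)$. Comparing with \eqref{hatted}, the class \eqref{ansatz} is Weyl invariant.

Let $|d\pi|^2=g^{\mu\nu}G_{AB}\,\p_\mu\pi^A\p_\nu\pi^B$. The measure
\begin{equation}
\mu=|d\pi|^d\,dv_g
\end{equation}
is Weyl invariant. So is the gradient of $\int\mu$ with respect to this measure, which is proportional to
\begin{equation}
\tau=|d\pi|^{-d}\,\nabla^\mu\big(|d\pi|^{d-2}\p_\mu\pi\big).
\end{equation}
Here $\nabla$ includes the pulled back connection of $G$. We claim that
\begin{equation}\label{eom}
|\tau|_G=O(r^{p+1})
\end{equation}
has a solution of the form \eqref{ansatz}, and that it determines $\alpha_j$ and $\beta_j$ uniquely for $j\leq p$.

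Evaluate $\tau$ in the metric \eqref{model}, using orthonormal frames on both spaces. The connection coefficients are smooth at $r=0$, and the derivatives that appear are $r\p_r$, $r\nabla_a$ and derivatives along $S^{q-1}$. Thus the components of $\tau$ are smooth. They vanish at $r=0$, because the model projection is totally geodesic with constant $|d\pi|$. Now change $(\alpha,\beta)$ by $r^j(\alpha_j,\beta_j)$. Nonlinear terms, derivatives with respect to $x$, and corrections to the model all cost at least one more power of $r$. Up to $O(r^{j+1})$, the change in $\tau$ is therefore given by the linearized equation of the model, with $\alpha$ and $\beta$ independent of $x$.

In that case, writing a prime for $r\p_r$ and $\nabla_S$ for the gradient on $S^{q-1}$,
\begin{equation}
|d\pi|^2=(1+\alpha')^2+|\nabla_S\alpha|^2+e^{-2\alpha}\big(p+|\beta+\beta'|^2+|\nabla_S\beta|^2\big).
\end{equation}
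The measure of the model is $r^{-p-1}dr\,d\theta\,d^px$. The linear term of $\int\mu$ is proportional to $\alpha'-p\alpha$ and is a total derivative. The quadratic term is a positive multiple of
\begin{equation}
\int\frac{dr\,d\theta}{r^{p+1}}\Big[\alpha'^2+2p\,\alpha^2+\frac{d-2}{p+1}(\alpha'-p\alpha)^2+|\nabla_S\alpha|^2+|\beta+\beta'|^2+|\nabla_S\beta|^2\Big].
\end{equation}
Varying it, we find that the vanishing of $\tau$ at order $r^j$ takes the form
\begin{equation}\label{recursion}
\begin{aligned}
\Big[-\Delta_S+2p+\frac{d+p-1}{p+1}\,j(p-j)\Big]\alpha_j&=S_j,\\
\Big[-\Delta_S+(j+1)(p+1-j)\Big]\beta^a_j&=S^a_j ,
\end{aligned}
\end{equation}
where the sources depend only on the geometry and on coefficients of order less than $j$. For $1\leq j\leq p$ both operators are strictly positive, whatever the value of $q$. The claim follows by induction. For example, $S_1=-\frac{d+p-1}{p+1}K^i\theta_i$ and $S_1^a=0$, which give $\alpha_1=-K^i\theta_i/2p$ and $\beta_1=0$.

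The solution is local. The Taylor coefficients of $g$ in Fermi coordinates are polynomials in $\theta$ with local tensors as coefficients. The operators in \eqref{recursion} preserve polynomials of bounded degree and commute with $O(q)$, so their inverses do too. By induction $\alpha_j$ and $\beta_j$ are polynomials of the same kind, and by scaling they have dimension $j$.

\subsection{Averaging over the fibers}

Near $r=0$ the map $\pi$ is a fibration with fiber $S^{q-1}$. For a bulk function $\phi$ we define a function on $X$ by
\begin{equation}\label{average}
\cM\phi=\frac{\pi_*(\phi\,\mu)}{\pi_*\mu}\sim\sum_{j\geq0}t^j\,\cM_j\phi .
\end{equation}
Concretely, choose a normal frame and use $(y,t,\theta)$ as bulk coordinates. Then $\mu=t^{-p-1}m\,dt\,dv_h\,d\theta$, with $m$ smooth and equal to a positive constant at $t=0$, and $\cM\phi=\int m\phi\,d\theta/\int m\,d\theta$. We need three properties.

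First, $\cM1=1$, and for $j\leq p$ the coefficient $\cM_j$ is a local operator of dimension $j$. Indeed, computing it requires only the inversion of the series \eqref{ansatz} and integrals of polynomials over $S^{q-1}$.

Second, with $G$ held fixed, the function $\cM\phi$ on $X$ is Weyl invariant up to $O(t^{p+1})$. The class \eqref{ansatz}, the equation \eqref{eom} and the measure $\mu$ are all invariant. A solution for $g$ is thus a solution for $e^{2\sigma}g$, and solutions are unique to the order that enters.

Third, for a planar defect in flat space $\alpha=\beta=0$, and $\cM\phi$ is the mean of $\phi$ over the sphere $|z|=t$.

\subsection{The anomaly effective action}
\label{sec:action}

Let $e^A$ and $R^{AB}$ be the coframe and curvature two-form of $G$, and let $\epsilon[\cdots]$ denote contraction of all indices with the Levi-Civita symbol. The Lagrangian of Chern-Simons gravity is
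\begin{equation}\label{CS}
\cL=\int_0^1du\;\epsilon\big[(R+u^2e^2)^n\,e\big]\equiv\ell(y,t)\,t^{-p-1}dt\,dv_h ,
\end{equation}
with $\epsilon[e^{p+1}]=(p+1)!\,dv_G$. The function $\ell$ is smooth and even in $t$. At $t=0$ we have $R=-e^2$, and $\ell$ equals
\begin{equation}\label{ell0}
\ell_0=(p+1)!\int_0^1du\,(u^2-1)^n=(-4)^n(n!)^2 .
\end{equation}

Appendix~\ref{app} gives an explicit boundary term $\cB$ for $\cL$. Its restriction to $t=t_0$ is a Laurent series in $t_0$. We call the constant term $\cB_0\,dv_h$; the scalar $\cB_0$ is local, of dimension $p$, and depends only on $h$. Our solution is
\begin{equation}\label{solution}
\boxed{\;\cA_\phi[\sigma]=\int_\Sigma\sigma\,\big[\ell\,\cM\phi\big]_p+\delta_\sigma\int_\Sigma\phi\,\cB_0\;}
\end{equation}
Only tangential derivatives of $\sigma$ appear in the second term. Integrating them by parts gives the form \eqref{main} and defines $\cE_p$. We now verify the three properties in (i).

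The second term of \eqref{solution} is the variation of a counterterm, so it is consistent. The first term is $\Res\big(\sigma(y)\,\cM\phi\,\cL\big)$. Under a Weyl transformation, $\Res$, $\cM\phi$ and $\cL$ are unchanged, and only the coordinate $y$ moves. By \eqref{PBH},
\begin{equation}\label{symmetric}
\delta_{\sigma_2}\Res\big(\sigma_1(y)\,\cM\phi\,\cL\big)
=-\Res\big(H^{ab}\,\p_a\sigma_1\,\p_b\sigma_2\,\cM\phi\,\cL\big).
\end{equation}
This is symmetric in $\sigma_1$ and $\sigma_2$, which proves \eqref{WZ}.

Next take $\phi=1$. By \eqref{PBH}, a Weyl transformation moves the cutoff surface $S=\{t=t_0\}$ outward by the proper distance $\sigma(y)$. Appendix~\ref{app} shows that under this displacement
\begin{equation}\label{move}
\delta\Big(\int_{t>t_0}\cL+\int_S\cB\Big)=\int_\Sigma\sigma E_p+O(t_0^2).
\end{equation}
The first term on the left is $t_0^{-p}\int_\Sigma\sigma\,\ell(y,t_0)$. The terms of order $t_0^0$ therefore give
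\begin{equation}
\int_\Sigma\sigma\,[\ell]_p+\delta_\sigma\int_\Sigma\cB_0=\int_\Sigma\sigma E_p ,
\end{equation}
which says that $\cE_p[1]=E_p$.

Finally, for a planar defect in flat space $\ell=\ell_0$. The coefficient $\cM_p\phi$ is given by \eqref{mean}, so the first term of \eqref{solution} contributes $\kappa_{p,q}\Box_q^n\phi$ to $\cE_p[\phi]$. The second term vanishes for constant $\sigma$, so it contributes a total derivative. This proves \eqref{flat} and completes the proof of (i).

\subsection{A Weyl invariant form of the anomaly}
\label{sec:invariant}

Setting $\sigma_1=1$ in \eqref{symmetric} shows that
\begin{equation}\label{R}
\cR[\phi]\equiv\cA_\phi[1]=\Res(\cM\phi\,\cL)
\end{equation}
is a Weyl invariant local functional of $\phi$, with $\cR[1]=\int_\Sigma E_p$. The full anomaly can be expressed through it. The function $w=\log\big(t\,|d\pi|/\sqrt{p+1}\big)$, with the norm taken in $g$, is smooth at $r=0$ and local through order $r^p$. It varies as $\delta_\sigma w=\sigma(y)-\sigma$, and $\sigma(y)$ is constant on the fibers. Hence
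\begin{equation}\label{typeB}
\cA_\phi[\sigma]=\cR[\sigma\phi]+\delta_\sigma\Big(\Res\big(\cM(\phi w)\,\cL\big)+\int_\Sigma\phi\,\cB_0\Big).
\end{equation}
Up to local counterterms, the anomaly is the strictly Weyl invariant functional $\cR[\sigma\phi]$. This form does contain normal derivatives of $\sigma$.

\section{Constraints on a general anomaly}
\label{sec:constraints}

Now let $\cA$ be any consistent anomaly, with arbitrary nonlinear dependence on the couplings. It is invariant under constant rescalings because its density has dimension $p$. Taking one parameter constant in \eqref{WZ} then gives $\delta_\sigma\cA[1]=0$. Expand around constant couplings,
\begin{equation}
\cA[1]=\cA[1]\big|_{\delta\lambda=0}+\cR_I[\delta\lambda^I]+O(\delta\lambda^2).
\end{equation}
Each $\cR_I$ is a Weyl invariant linear functional, local and supported on $\Sigma$.

\subsection{The Euler coefficient}

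Since $\kappa_{p,q}=\ell_0c_{p,q}/\Omega_q$, equations \eqref{onept} and \eqref{flat} show that the invariant functional
\begin{equation}\label{difference}
\cR_I-\frac{\Omega_qf_I}{\ell_0}\,\cR
\end{equation}
vanishes on all compactly supported functions when the defect is planar and space is flat.

Consider the equatorial $S^p\subset S^d$, or the hemisphere in the case of a boundary. Write $1=\phi_1+\phi_2$, where each $\phi_k$ vanishes near some point of the defect. Stereographic projection from that point makes the defect planar and gives $\phi_k$ compact support. By Weyl invariance and locality, \eqref{difference} vanishes on $\phi_1$ and $\phi_2$, and so on the constant function. But $\cR_I[1]=\p_Ia\int_\Sigma E_p$ and $\cR[1]=\int_\Sigma E_p\neq0$. Therefore $\p_Ia=\Omega_qf_I/\ell_0$, which is \eqref{relation}.

For the converse, the first term of \eqref{general} is consistent by (i). Its one point anomaly has coefficient $\kappa_{p,q}\p_Ia=c_{p,q}f_I$. The remaining terms are Weyl invariant and vanish for a planar defect in flat space. This proves (ii).

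Two consequences follow. The one-form $f_I\,d\lambda^I$ must be exact. Also, a solution of \eqref{WZ} with no Euler term has $f_I=0$. The second fact was required of the ``kernel solutions'' of ref.~\cite{HS2} as a check at $p=4$.

\subsection{The displacement operator}

Rotational invariance and dimension restrict the part of $\cR_I[\phi]$ linear in $Z^i$ to $\int d^px\,Z^iP_i(\p)\phi$, where
\begin{equation}
P_i(v,u)=u_i\sum_{m=0}^n\gamma_m\,(v^2)^m(u^2)^{n-m}.
\end{equation}
Here $v$ and $u$ stand for tangential and normal derivatives. A constant $Z^i$ is a translation, so $\gamma_0=c_{p,q}f_I$.

Weyl and diffeomorphism invariance make this bilinear form invariant under the conformal transformations that preserve the plane. Take the special conformal vector $\xi$ with tangential parameter $\zeta$. It vanishes at the origin together with its first derivatives, so invariance requires $P_i(\p)(\xi\cdot\p\phi)=0$ there. For $\phi=e^{v\cdot x+u\cdot z}$,
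\begin{equation}
\xi\cdot\p\phi=\big[2(\zeta\cdot x)(v\cdot x+u\cdot z)-(\zeta\cdot v)(x^2+z^2)\big]\phi .
\end{equation}
Since $P_i$ is homogeneous of degree $p+1$, the condition becomes
\begin{equation}
2p\,\zeta\cdot\p_vP_i=(\zeta\cdot v)\,(\p_v^2+\p_u^2)P_i .
\end{equation}
Use $\p_v^2(v^2)^m=2m(2m+p-2)(v^2)^{m-1}$ and $\p_u^2\big(u_i(u^2)^m\big)=2m(2m+q)\,u_i(u^2)^{m-1}$. Comparing coefficients gives
\begin{equation}
m(n-m+1)\,\gamma_m=(n-m+1)\Big(\frac d2-m+1\Big)\gamma_{m-1},\qquad 1\leq m\leq n .
\end{equation}
Thus $\gamma_m=\binom{d/2}{m}\gamma_0$. For $q=2$ there is also a parity odd structure, with $u_i$ replaced by $\epsilon_{ij}u^j$. It obeys the same recursion with $\gamma_0=0$ and so vanishes. This proves (iii).

\section{Consistency checks}
\label{sec:checks}

\subsection*{Two dimensional defects}

The operator $\cM_2$ annihilates constants, so it is a combination of $\nabla^i\nabla_i$, $\bar\Box$ and $K^i\nabla_i$. Flat space fixes the first two coefficients. For the third, take $\sigma$ vanishing on $\Sigma$, which leaves $(y,t)$ and hence $\cM_2$ unchanged. Then $\delta_\sigma K^i=p\,\p^i\sigma$ and $\delta_\sigma\nabla^i\nabla_i\phi=(q-2)\,\p^i\sigma\,\p_i\phi$. We obtain, for any $p$,
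\begin{equation}\label{M2}
\cM_2=\frac1{2q}\Big(\nabla^i\nabla_i+\frac{2-q}{p}K^i\nabla_i\Big).
\end{equation}
For $p=2$ we have $\tr h_2=-\bar R/2$ and $\ell=-4+t^2\bar R+\ldots$, so
\begin{equation}
[\ell\,\cM\phi]_2=\phi\,\bar R-\frac2q\Big(\nabla^i\nabla_i+\frac{2-q}{2}K^i\nabla_i\Big)\phi .
\end{equation}
Up to normalization this is the anomaly of refs.~\cite{HS1,HS2}.

\subsection*{Spheres and four dimensional defects}

Write the metric of $S^d$ as $d\rho^2/(1-\rho^2)+(1-\rho^2)\,ds^2_{S^p}+\rho^2ds^2_{S^{q-1}}$, with the defect at $\rho=0$. Dividing by $\rho^2$ gives exactly $H^{p+1}\times S^{q-1}$, and $\pi$ is the projection. The hyperbolic volume form is $\rho^{-p-1}(1-\rho^2)^{n-1/2}d\rho\,dv_h$, so
\begin{equation}\label{sphere}
\frac{\cR[\rho^{2m}]}{\Vol(S^p)}=(-1)^{n-m}\binom{n-1/2}{n-m}\,\ell_0,\qquad 0\leq m\leq n .
\end{equation}
At $m=0$ this equals $p!$ for every $p$, as $\cE_p[1]=E_p$ requires.

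For $p=4$, the Einstein condition gives $\ell=64\sqrt{\det h_t/\det h}+t^4\bar W^2+o(t^4)$, where $\bar W$ is the Weyl tensor of $h$. In terms of the Schouten tensor $\bar P$, we have $h_2=-\bar P$ and $\tr h_4=\frac14\tr\bar P^2$. Using $E_4=\bar W^2+8\big((\tr\bar P)^2-\tr\bar P^2\big)$, we find
\begin{equation}\label{p4}
[\ell\,\cM\phi]_4=\phi\,E_4-\frac{16}{3}\,\bar R\,\cM_2\phi+64\,\cM_4\phi .
\end{equation}
The Euler density appears as predicted. On the sphere $\rho=t/(1+t^2/4)$, and \eqref{p4} takes the values $24$, $-96$ and $64$ on $\phi=1$, $\rho^2$ and $\rho^4$. These agree with \eqref{sphere}.

The comparison with the table in ref.~\cite{HS2} involves one sign. There the coefficient of $\Box_q^2\phi$ is $-8/\big(q(q+2)\big)$, whereas $\kappa_{4,q}=+8/\big(q(q+2)\big)$. For a finer test take $q=1$, $\phi=\rho^2$ and constant $\sigma$. The tabulated words $X_1$, $X_2$, $X_3$ and $X_{14},\ldots,X_{21}$ are the only ones that can contribute, and they sum to
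\begin{equation}
208-48+24+48+\frac{32}{3}+\frac{350}{9}+50-\frac{704}{3}-\frac89=96,
\end{equation}
against our $-96$. Both results agree with ours if the table completes $-\phi E_4$ rather than $+\phi E_4$. We believe this is a sign slip in ref.~\cite{HS2}, where the flat space term also changes sign between $p=2$ and $p=4$. The Euler coefficient found there, $-\Omega_q/64$ in the opposite overall convention, agrees with \eqref{relation}.

\subsection*{The displacement two point function}

We can derive \eqref{disp} independently from the correlation function. Conformal symmetry fixes $\langle\cO_I(x,z)D^i(0)\rangle$ to be proportional to $z^i|z|^{-q}(x^2+z^2)^{-p-1}$, and the Ward identity for translations fixes the constant \cite{Billo}. With $r=|z|$, the response to a displacement is therefore
\begin{equation}
\delta_Z\langle\cO_I\rangle=d\,f_I\,\frac{z_i\tilde Z^i(x,r)}{r^{d+2}} .
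\end{equation}
Here $\tilde Z$ is the convolution of $Z$ with the kernel $r^{p+2}/(x^2+r^2)^{p+1}$, normalized to unit integral. This kernel is annihilated by $\p_r^2-\frac{p+1}{r}\p_r+\bar\Box$, so
\begin{equation}
\tilde Z=\sum_{m=0}^n\frac{(n-m)!}{4^m\,m!\,n!}\,r^{2m}\,\bar\Box^mZ+O(r^{p+2}\log r).
\end{equation}
The remainder gives an integrable contribution. Writing $z_ir^{2m-d-2}=\p_ir^{2m-d}/(2m-d)$ and using \eqref{mean}, the logarithmic divergence of $\int\phi\,\delta_Z\langle\cO_I\rangle$ has coefficients
\begin{equation}
\gamma_m=\frac{d}{d-2m}\,\frac{(n-m)!}{4^m\,m!\,n!}\,c_{p-2m,q}\,f_I=\binom{d/2}{m}c_{p,q}\,f_I .
\end{equation}
This matches \eqref{disp} for all $p$ and $q$. It also reproduces the ratios computed in ref.~\cite{HS2}, namely $1:\frac32$ for $(p,q)=(2,1)$ and $1:\frac d2:\frac{d(q+2)}8$ for $p=4$.

\section{Discussion}

We set out to complete the one point anomaly on an arbitrary even dimensional defect. The answer is \eqref{solution}, which can be evaluated in finitely many algebraic steps through \eqref{recursion}. Because its constant coupling limit is exactly the Euler density, it also shows that the Wess-Zumino condition does not tie the coefficients $b_A$ to the one point function.

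Equation \eqref{typeB} explains why $a$ can vary on the conformal manifold. Counterterms built from the ambient geometry turn the Euler anomaly of a defect into a strictly Weyl invariant one. The coupling dependence then enters through the function $\sigma a(\lambda)$ in an invariant distribution, and no further condition arises. These counterterms do not exist without an ambient space.

The construction also gives the connection with $Q$-curvature asked for in ref.~\cite{HS2}. The proof of \eqref{symmetric} applies equally if $\cL$ is replaced by $\ell_0\,dv_G$. With $v=\sqrt{\det h_t/\det h}$, the operator $\mathcal{Q}[\phi]=\ell_0[v\,\cM\phi]_p$ therefore defines a second consistent anomaly with the flat limit \eqref{flat}. Its integral is Weyl invariant for every $\phi$. Graham and Zworski \cite{GZ} proved that
\begin{equation}
\int_\Sigma[v]_p=\frac{2(-1)^n}{4^n\,n!\,(n-1)!}\int_\Sigma Q ,
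\end{equation}
where $Q$ is Branson's curvature, equal to $(p-1)!$ on the unit sphere. Hence $\int_\Sigma\mathcal{Q}[1]=p\int_\Sigma Q$. The volume form completes the total $Q$-curvature in the same way that the Chern-Simons form completes the Euler density.

We have not expanded $\cM_p$ in curvature tensors for $p\geq4$, and we have not classified the consistent terms with $a=0$ that may be added to \eqref{general}. By (ii) and (iii), such terms affect neither $\langle\cO_I\rangle$ nor $\langle\cO_ID^i\rangle$. They can affect the two point function of $\cO_I$ with the stress tensor, whose anomaly in higher codimension remains to be extracted from the correlator.

\appendix
\section{Displacing the boundary of the Chern-Simons action}
\label{app}

Let $U\subset X$ be a region with boundary $S$ and outward unit normal $\nu$. In this appendix $\bar R^{ab}$ is the intrinsic curvature two-form of $S$ and $k^a=K^a{}_be^b$ is its extrinsic curvature. The Gauss equation reads $R=\bar R-k^2$ on $S$. The symbols $e$, $k$ and $\bar R$ commute inside $\epsilon[\cdots]$, so we can integrate polynomials in them formally. On $S$ we have $\epsilon[\bar R^n]=E_p\,dv$.

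We use Myers' result \cite{Myers}, given in this notation in section 2 of ref.~\cite{MO}. Under a change of metric, the variation of
\begin{equation}\label{Myers}
\int_U\epsilon\big[R^me^{p+1-2m}\big]+2m\int_S\epsilon\Big[e^{p+1-2m}\int_0^kdk'\,(\bar R-k'^2)^{m-1}\Big]
\end{equation}
is obtained by varying only the explicit factors of $e$. The same rule holds for the intrinsic terms $\int_S\epsilon[\bar R^me^{p-2m}]$, by the Bianchi identity.

The Lagrangian \eqref{CS} is $\cL=\epsilon\big[\int_0^ede'\,(R+e'^2)^n\big]$. Define
\begin{equation}\label{B}
\cB=2n\,\epsilon\Big[\int_0^ede'\int_{e'}^kdk'\,(\bar R-k'^2+e'^2)^{n-1}\Big].
\end{equation}
The part of the inner integral from $0$ to $k$ supplies the boundary terms in \eqref{Myers}. The part from $e'$ to $0$ is a sum of intrinsic terms, the counterterms of refs.~\cite{BOT,MO}. For $I=\int_U\cL+\int_S\cB$ we therefore have
\begin{equation}\label{dI}
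\delta I=\int_U\epsilon\big[(R+e^2)^n\delta e\big]+2n\int_S\epsilon\Big[\delta e\int_e^kdk'\,(\bar R-k'^2+e^2)^{n-1}\Big].
\end{equation}

Displacing $S$ by $N\nu$ is equivalent to a diffeomorphism $\xi$ with $\xi=N\nu$ on $S$. Up to a rotation of the frame, $\delta e^A=D\xi^A$ in $U$ and $\delta e^a=Nk^a$ on $S$. Since $D(R+e^2)=0$, the bulk term of \eqref{dI} integrates to $\int_SN\,\epsilon[(\bar R-k^2+e^2)^n]$. Inserting
\begin{equation}
(\bar R-k^2+e^2)^n=\bar R^n-2n\int_e^kdk'\,k'\,(\bar R-k'^2+e^2)^{n-1},
\end{equation}
we arrive at the exact formula
\begin{equation}\label{exact}
\delta I=\int_SN\,\epsilon\Big[\bar R^n+2n\int_e^kdk'\,(k-k')\,(\bar R-k'^2+e^2)^{n-1}\Big].
\end{equation}

Now take $S=\{t=t_0\}$, $\nu=-t\p_t$ and $N=\sigma(y)$, holding the far boundary of $U$ fixed. In an orthonormal frame, both $k-e$ and $\bar R$ are $O(t_0^2)$. The second term in the bracket is then $O(t_0^{p+2})$, while the area element is $O(t_0^{-p})$. The first term is scale invariant and equals the Euler form of $h_{t_0}=h+O(t_0^2)$. This proves \eqref{move}.

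\end{document}
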